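# MULTISCALE INFERENCE ABOUT A PRODUCT MEASURE

Claude

*Autonomous unpublished manuscript*

We determine how many observations are needed to estimate the probabilities of all events of a given shape simultaneously, when the $d$ coordinates are independent and otherwise arbitrary. For accuracy $\epsilon$, the exact order is $d\log(2d)/\epsilon^2$ for monotone events and $kd^{3/2}/\epsilon^2$ for events meeting each axis-parallel line in at most $k$ intervals. We also find the exact worst-case sample complexity of strongly monotone optimization problems. The upper bounds come from distribution-free multiscale statistics and hold for every sample size.

*AMS 2020 subject classifications.* 62G05, 62G15, 62G30, 68Q32.

*Key words and phrases.* Convex sets, minimax risk, multiscale statistic, product measure, sample complexity, stochastic order.

**1. Introduction.** Many questions in reliability and economics concern independent variables with unknown distributions and an event or decision rule that is selected after the data have been seen. One then needs estimates that are accurate uniformly over a large class. On the real line, the inequality of Dvoretzky, Kiefer and Wolfowitz (1956) provides them for all intervals. In higher dimensions, the empirical measure converges slowly on monotone or convex sets; see Dudley (1982). Under independence, the product of the empirical marginals restores the parametric rate. The present paper determines the price of the dimension $d$.

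Two lines of work have addressed this question. Cai and Daskalakis (2017) consider *single-intersecting* events, which meet every axis-parallel line in an interval and include all convex sets. By exchanging one marginal at a time, they show that, up to logarithms, $d^2/\epsilon^2$ observations suffice for accuracy $\epsilon$. Holzman, Moran and Shlimovich (2026) characterize uniform estimability by the Vapnik–Chervonenkis dimension along axis-parallel lines and ask for quantitative bounds. For these events, the lower bounds known to us are linear in $d$.

The second line exploits monotonicity. Guo, Huang and Zhang (2019) learn an $\epsilon$-optimal auction for $d$ bidders with values in $[0,1]$, with confidence $1-\delta$, from $O(d\epsilon^{-2}\log(d/\epsilon)\log(d/(\epsilon\delta)))$ observations. They prove a lower bound of order $d/\epsilon^2$ and ask for a quantile-dependent form of the Dvoretzky–Kiefer–Wolfowitz inequality in order to reduce the logarithms. Guo, Huang, Tang and Zhang (2021) extend the analysis to all *strongly monotone* problems, again with a logarithmic gap. Quantile-dependent bands for a single distribution function are available [Dümbgen and Wellner (2023), Bartl and Mendelson (2023)], but they leave open how the errors of many coordinates combine.

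In this paper, we close both gaps. Single-intersecting events require $d^{3/2}/\epsilon^2$ observations. Strongly monotone problems require $(d\log(2d)+\log(1/\delta))/\epsilon^2$ observations in the worst case, so exactly one logarithm of the dimension is unavoidable.

Our approach adapts the multiscale method of Dümbgen and Walther (2008) for inference about a density. A deterministic inequality bounds all quantities of interest by local statistics of a uniform sample, and these are calibrated according to their scale, as in Dümbgen and Spokoiny (2001). Those authors combine the local statistics by a maximum. Here, they are summed over scales and coordinates, which avoids any correction for testing $d$ marginals.

In Section 2, we enclose the estimator between two product measures which are close to the truth in total variation. Section 3 treats events with a bounded number of crossings. Section 4 shows that both bounds are optimal, and Section 5 deals with optimization problems. All proofs are given in Section 6.

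To fix notation, let $X_1,\ldots,X_n$ be independent with distribution $P=P_1\otimes\cdots\otimes P_d$ on $\mathbb R^d$, and let
$$\hat P:=\hat P_1\otimes\cdots\otimes\hat P_d$$
be the product of the empirical marginals. We may assume that $X_r=\Phi(U_r)$, where the $U_r=(U_{ri})_{i=1}^d$ are independent and uniform on $(0,1)^d$, and $\Phi$ applies the quantile function of $P_i$ to coordinate $i$. Let $G_i$ denote both the empirical distribution of $U_{1i},\ldots,U_{ni}$ and its distribution function, and let $\lambda$ be the uniform distribution on $(0,1)$. Then $P$ and $\hat P$ are the images of $\lambda^d$ and $G_1\otimes\cdots\otimes G_d$ under $\Phi$.

We write $Qh:=\int h\,dQ$ and $\|Q-Q'\|:=\sup_A|Q(A)-Q'(A)|$. For product measures, $Q\preceq Q'$ means that each marginal of $Q$ is stochastically smaller than the corresponding marginal of $Q'$. All sets and functions are Borel, and nonmeasurable quantities are treated with outer expectations. The symbol $\asymp$ denotes equality up to universal positive factors.

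**2. Local oscillations and stochastic order.** Let $J:=\lceil\log_2(2d)\rceil$. Put $t_j:=2^{-j}$ for $1\le j\le J$ and $t_{J+1}:=0$. With $Z_i(u):=(G_i(u)-u)/(1-u)$, consider the local oscillations
$$O_{ij}:=\sup_{t_{j+1}\le u\le t_j}|Z_i(u)-Z_i(t_{j+1})|,\qquad 1\le j\le J.$$
Define $O^*_{ij}$ in the same way from the reflected observations $1-U_{ri}$, and let $Y_{ij}:=\max(O_{ij},O^*_{ij})$. Our first statistic is
$$W:=n\sum_{i=1}^d\sum_{j=1}^J\omega_j(Y_{ij}),\qquad \omega_j(y):=\min(2^jy^2,y).$$
The score $\omega_j$ is quadratic where $O_{ij}$ has Gaussian tails and linear where it has exponential tails. The distribution of $W$ depends only on $n$ and $d$. The following deterministic inequality links it to an arbitrary $P$.

PROPOSITION 2.1. *For every realization of the data, there exist product measures $Q^-$ and $Q^+$, concentrated on the support of $P$, such that*
$$Q^-\preceq\hat P\preceq Q^+\quad\text{and}\quad\|Q^\pm-P\|\le4\sqrt{W/n}.$$

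Enclosing an estimator in this manner is an idea of Guo, Huang and Zhang (2019) and Guo et al. (2021). Their enclosures are derived from a fixed confidence band. Ours follow the realized error of each coordinate at each scale, and they ignore scales below $1/d$.

THEOREM 2.1. *We have $\mathbb EW\le80dJ$ and*
$$\mathbb P(W>80dJ+72x)\le e^{-x}\qquad\text{for all }x\ge0.$$

Let $h:\mathbb R^d\to[0,1]$ be nondecreasing in each argument. Then $Q^-h\le\hat Ph\le Q^+h$, whence
$$|\hat Ph-Ph|\le4\sqrt{W/n}.\tag{2.1}$$
Thus, if $\kappa(\alpha)$ is the $(1-\alpha)$-quantile of $W$, the intervals $\hat Ph\pm4\sqrt{\kappa(\alpha)/n}$ cover $Ph$ for all such $h$ simultaneously with probability at least $1-\alpha$. The quantile can be simulated or bounded by Theorem 2.1.

**3. Calibrating the scales without monotonicity.** For $k\ge1$, let $\mathcal B_k$ consist of all functions $h:\mathbb R^d\to[0,1]$ with total variation at most $k$ on every axis-parallel line. For integer $k$, let $\mathcal A_k$ consist of all sets which meet every such line in a union of at most $k$ intervals. Their indicators belong to $\mathcal B_{2k}$.

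If $d\ge2$ and the marginals are continuous, then the sample itself is almost surely a member of $\mathcal A_1$. Hence, the ordinary empirical measure has uniform error one on this class.

For a dyadic interval $I\subset[0,1)$, let $\psi_I$ equal $|I|^{-1/2}$ on its left half, $-|I|^{-1/2}$ on its right half and zero elsewhere. We use the local statistics and penalties
$$\xi_{iI}:=n^{-1/2}\sum_{r=1}^n\psi_I(U_{ri}),\qquad\Gamma(I):=\bigl(\log_2(1/|I|)-K\bigr)_+,$$
where $K:=\lfloor\log_2(k\sqrt d)\rfloor$. They are combined into
$$T_i^2:=\sum_{I:\,|I|\ge1/n}\bigl(|\xi_{iI}|-\Gamma(I)\bigr)_+^2.$$
The penalty prevents the numerous short intervals from dominating the sum. It starts at the critical length $2^{-K}$, like the level-dependent thresholds in wavelet approximation [cf. Birgé and Massart (2000)].

To account for the finest scale, let $m$ be the smallest integer with $2^m>n$. For $n\ge k$, put $\gamma:=\log(n/k)$ and
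$$R_i:=\frac1n\Bigl(k\gamma+\sum_{I:\,|I|=2^{-m}}(nG_i(I)-\gamma)_+\Bigr).$$

PROPOSITION 3.1. *For $n\ge k$ and every realization of the data,*
$$\sup_{h\in\mathcal B_k}|\hat Ph-Ph|\le\Bigl(\frac1n\sum_{i=1}^dT_i^2\Bigr)^{1/2}+\frac{5kd\,2^{-K/2}}{\sqrt n}+\sum_{i=1}^dR_i.$$

Again, the right-hand side is distribution-free, so its quantiles yield simultaneous confidence intervals with guaranteed level. Its size is as follows.

THEOREM 3.1. *For all $n$, $d$, $k$ and all product measures $P$,*
$$\mathbb E\sup_{h\in\mathcal B_k}|\hat Ph-Ph|\le16\sqrt{kd^{3/2}/n}.$$

**4. Optimality.** For a class $\mathcal A$ of events, define the minimax risk
$$r_n(\mathcal A):=\inf_{\tilde P}\sup_P\mathbb E\sup_{A\in\mathcal A}|\tilde P(A)-P(A)|.$$
Here, $P$ runs through all product measures, and $\tilde P$ through all data-dependent real functions on $\mathcal A$. Let $\mathcal U$ be the class of sets with nondecreasing indicator.

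THEOREM 4.1. *The following statements hold for all positive integers $n$, $d$ and $k$, and $\hat P$ attains both rates.*

(a) $r_n(\mathcal U)\asymp\min\bigl(1,\sqrt{d\log(2d)/n}\bigr)$.

(b) $r_n(\mathcal A_k)\asymp\min\bigl(1,\sqrt{kd^{3/2}/n}\bigr)$.

The two rates may be understood as follows. To first order, coordinate $i$ acts through the conditional probability of the event given $x_i$. The variances of these $d$ functions add up to at most $1/4$, so a typical one has amplitude at most of order $d^{-1/2}$. With variation $k$, such a function can oscillate about $k\sqrt d$ times. If it is monotone, it has only one effective parameter for each dyadic quantile between $1/d$ and $1/2$. The lower bounds show that all these parameters can matter at once.

EXAMPLE 1. Suppose that the coordinates are lifetimes of independent components. The event that a coherent system built from them survives a given time belongs to $\mathcal U$. Hence, of the order of $d\log(2d)/\epsilon^2$ tests per component suffice to evaluate all systems at all times, including a system designed from the same data.

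EXAMPLE 2. Unions of $k$ convex sets belong to $\mathcal A_k$. So do the sets $\{p>0\}$, where $p$ is a polynomial of degree less than $2k$ in each variable. For convex sets, Theorem 3.1 lowers the sufficient sample size from $d^2/\epsilon^2$ to $d^{3/2}/\epsilon^2$. We do not know the exact order for this smaller class.

EXAMPLE 3. The class $\mathcal A_k$ has Vapnik–Chervonenkis dimension $2k$ on each axis-parallel line. Theorem 4.1(b) therefore rules out a sample size linear in $d$ in the setting of Holzman, Moran and Shlimovich (2026), even for product measures and $k=1$. We do not determine whether other classes of the same linear dimension require more than $kd^{3/2}/\epsilon^2$ observations.

**5. Strongly monotone problems.** Let $\mathcal H$ be a class of $[0,1]$-valued payoff functions on a product of $d$ closed subsets of $\mathbb R$. Suppose that for each product measure $Q$ on this space, a maximizer $h_Q$ of $Qh$ over $\mathcal H$ is specified. Following Guo et al. (2021), we call the problem *strongly monotone* if
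$$Q'h_Q\ge Qh_Q\qquad\text{whenever }Q\preceq Q'.$$
The payoff functions themselves need not be monotone. The *regret* of $h\in\mathcal H$ is $Ph_P-Ph$.

Let $N(d,\epsilon,\delta)$ be the smallest sample size with the following property. Every strongly monotone problem admits a data-dependent choice from $\mathcal H$ which, under every $P$, has regret at most $\epsilon$ with probability at least $1-\delta$.

THEOREM 5.1. (a) *In every strongly monotone problem, with probability at least $1-\delta$,*
$$Ph_P-Ph_{\hat P}\le72\sqrt{\frac{dJ+\log(1/\delta)}n}.$$

(b) *There exist universal constants $\epsilon_o,\delta_o>0$ such that for all $d\ge1$, $\epsilon\le\epsilon_o$ and $\delta\le\delta_o$,*
$$N(d,\epsilon,\delta)\asymp\frac{d\log(2d)+\log(1/\delta)}{\epsilon^2}.$$

Revenue maximization in single-item auctions with values in $[0,1]$ is strongly monotone [Devanur, Huang and Psomas (2016)]. Thus, part (a) improves the bound quoted in the Introduction. Part (b) shows that no argument based on strong monotonicity alone can do better. Particular problems may be easier; see Jin, Kesselheim, Ma and Singla (2024) for an example in which the sample size does not depend on $d$.

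**6. Proofs.** We use Doob's and Bernstein's inequalities, as well as the following standard facts about the Kullback–Leibler divergence $\mathrm{KL}$. It is additive over products, and
$$2\|Q-Q'\|^2\le\mathrm{KL}(Q,Q')\le\chi^2(Q,Q').$$
Moreover, the two error probabilities of any test between $Q$ and $Q'$ add up to at least $\exp(-\mathrm{KL}(Q,Q'))/2$. See Tsybakov (2009), Chapter 2.

6.1. *Proofs for Section 2.* We begin with a one-dimensional construction.

LEMMA 6.1. *Let $G$ be a distribution with finite support in $(0,1)$. Let $v:[0,1]\to[0,\infty)$ be continuous and piecewise linear with $v(0)=v(1)=0$, and suppose that*
$$|G(u)-u|\le v(u)+\rho\qquad\text{for all }u\in[0,1].$$
*Then there exist distributions $H^\pm$ and $\tilde H^\pm$ on $(0,1)$ such that*
$$H^-\preceq G\preceq H^+,\qquad\|H^\pm-\tilde H^\pm\|\le\rho,\qquad\chi^2(\tilde H^\pm,\lambda)\le\int_0^1v'(u)^2\,du.$$

PROOF. We may assume that $\rho\le1$. Put $w(u):=u-v(u)$, so $w(0)=0$ and $w\le1=w(1)$. Then
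$$\tilde H(u):=\max_{t\le u}w(t)$$
is a piecewise linear distribution function. It satisfies $\tilde H\le G+\rho$, because $w\le G+\rho$ and $G$ is nondecreasing.

The set $\{\tilde H>w\}$ is a finite union of intervals $(a,b)$ on which $\tilde H$ is constant, with $w(a)=w(b)$. For each of them, $\int_a^bv'=b-a$, so the Cauchy–Schwarz inequality gives
$$\int_a^b(\tilde H'-1)^2=b-a\le\int_a^b(v')^2.$$
Outside these intervals, $\tilde H'-1=-v'$ almost everywhere. Thus, $\tilde H^+:=\tilde H$ satisfies the $\chi^2$ bound.

Let $u_*$ be the largest support point of $G$, and define
$$H^+(u):=(\tilde H(u)-\rho)_++\rho\,1\{u\ge u_*\}.$$
This distribution arises from $\tilde H$ by moving mass $\rho$, and $H^+(u)\le G(u)$ for all $u$. Hence, $G\preceq H^+$. Since $v$ is continuous, the hypothesis also holds for the left limits of $G$. We may therefore apply the same construction after the reflection $u\mapsto1-u$ to obtain $H^-$ and $\tilde H^-$. □

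PROOF OF PROPOSITION 2.1. Fix $i$ and suppress it in the notation. Split $Y_j=Y_j'+Y_j''$, where $Y_j':=Y_j1\{Y_j\le2^{-j}\}$. Then
$$\sum_{j=1}^J\omega_j(Y_j)=\sum_{j=1}^J2^j(Y_j')^2+\sum_{j=1}^JY_j''.\tag{6.1}$$
Since $Z(0)=0$ and $|G(u)-u|\le|Z(u)|$, telescoping and reflection yield
$$|G(u)-u|\le\sum_{l=j}^JY_l\qquad\text{if }\min(u,1-u)\le t_j.\tag{6.2}$$

Put $Y_0':=0$ and $M_j:=\sum_{l=j}^JY_l'$. Let $v$ be symmetric about $1/2$ and interpolate linearly between the values
$$v(0):=0,\qquad v(t_j):=M_{j-1}\quad(1\le j\le J).$$
For $j<J$, we have $v\ge M_j$ on $[t_{j+1},t_j]$. By (6.2), the hypothesis of Lemma 6.1 holds with
$$\rho:=Y_J'+\sum_{j=1}^JY_j''.$$
Furthermore,
$$\int_0^{1/2}(v')^2=\sum_{j=1}^{J-1}2^{j+1}(Y_{j-1}')^2+2^J(Y_{J-1}'+Y_J')^2\le4\sum_{j=1}^J2^j(Y_j')^2.$$

We now apply the lemma to every coordinate. By (6.1), $\sum_i\chi^2(\tilde H_i^\pm,\lambda)\le8W/n$. By (6.1), the Cauchy–Schwarz inequality and $d2^{-J}\le1/2$,
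$$\sum_i\rho_i\le\sqrt{W/(2n)}+W/n.$$
Consequently,
$$\Bigl\|\bigotimes_iH_i^\pm-\lambda^d\Bigr\|\le\sum_i\rho_i+\Bigl(\frac12\sum_i\chi^2(\tilde H_i^\pm,\lambda)\Bigr)^{1/2}\le3\sqrt{W/n}+W/n.$$
The left-hand side is also at most one, so it is at most $4\sqrt{W/n}$ in all cases.

Let $Q^\pm$ be the image of $\bigotimes_iH_i^\pm$ under $\Phi$. This map preserves products and stochastic order, does not increase total variation distance, and takes values in the support of $P$. □

PROOF OF THEOREM 2.1. Fix $i$ and $j$, and write $a:=t_{j+1}$ and $b:=t_j$. Condition on the observations $U_{ri}$ in $(0,a]$. These determine $O_{il}$ for all $l>j$, while the remaining observations are independent and uniform on $(a,1)$. For $u\in[a,b]$,
$$n(Z_i(u)-Z_i(a))=\sum_{r:\,U_{ri}>a}\Bigl(\frac1{1-a}-\frac{1\{U_{ri}>u\}}{1-u}\Bigr).$$
The summands are independent, centered martingales in $u$. At $u=b$, each has modulus at most $2$ and variance
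$$\frac{b-a}{(1-a)^2(1-b)}\le8\cdot2^{-j}.$$
Applying Doob's inequality to the exponential of the sum gives Bernstein's bound for its supremum. That is, conditionally,
$$\mathbb P(O_{ij}\ge y)\le2\exp\Bigl(-\frac{ny^2}{16\cdot2^{-j}+4y/3}\Bigr)\le2\exp(-n\omega_j(y)/18).$$
Integration shows that $\exp(n\omega_j(O_{ij})/36)$ has conditional mean at most $3$. Iterating over the $J$ intervals, we obtain
$$\mathbb E\exp\Bigl(\frac n{36}\sum_j\omega_j(O_{ij})\Bigr)\le3^J.$$

The same bound holds for the $O^*_{ij}$, and $\omega_j(Y_{ij})\le\omega_j(O_{ij})+\omega_j(O^*_{ij})$. The Cauchy–Schwarz inequality and independence of the coordinates thus yield $\mathbb Ee^{W/72}\le3^{dJ}$. Since $72\log3<80$, the assertions follow from Jensen's and Markov's inequalities. □

6.2. *Proofs for Section 3.* The next lemma shows the role of the penalty $\Gamma$.

LEMMA 6.2. *Let $f:(0,1)\to[0,1]$ have total variation at most $k$, and let $\sigma^2$ be its variance under $\lambda$. Then*
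$$|G_if-\lambda f|\le\frac{\sigma T_i+5k2^{-K/2}}{\sqrt n}+R_i.$$

PROOF. Let $c_I:=\lambda(f\psi_I)$, and let $o_I$ be the oscillation of $f$ on $I$. Then $\sum_Ic_I^2\le\sigma^2$ and $|c_I|\le|I|^{1/2}o_I/2$. Moreover, $o_I\le1$, and the $o_I$ sum to at most $k$ over the intervals of any fixed length.

Let $\bar f$ arise from $f$ by averaging over each dyadic interval of length $2^{-m}$. Its Haar expansion is $\bar f=\lambda f+\sum_{|I|\ge1/n}c_I\psi_I$. Therefore,
$$\begin{aligned}\sqrt n\,|G_i\bar f-\lambda f|&\le\sum_{|I|\ge1/n}|c_I|\bigl(|\xi_{iI}|-\Gamma(I)\bigr)_++\sum_{|I|\ge1/n}|c_I|\Gamma(I)\\&\le\sigma T_i+\frac k2\sum_{j>K}(j-K)2^{-j/2}\\&\le\sigma T_i+5k2^{-K/2}.\end{aligned}$$
Finally,
$$|G_i(f-\bar f)|\le\sum_{|I|=2^{-m}}o_IG_i(I)\le R_i.\qquad\square$$

Lemma 6.2 holds for each realization, so it applies to functions $f$ that depend on the data.

PROOF OF PROPOSITION 3.1. Let $h\in\mathcal B_k$ and $g:=h\circ\Phi$. Since quantile functions are monotone, $g$ has variation at most $k$ on each axis-parallel line in $(0,1)^d$. For $t\in[0,1]$, put
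$$\mu_i^t:=(1-t)\lambda+tG_i,\qquad\mu^t:=\bigotimes_i\mu_i^t.$$
Let $f_i^t(u)$ be the integral of $g$ with respect to $\bigotimes_{l\ne i}\mu_l^t$, with the $i$th argument fixed at $u$. Each $f_i^t$ takes values in $[0,1]$ and has variation at most $k$. The function $t\mapsto\mu^tg$ is a polynomial, and differentiation gives
$$\hat Ph-Ph=\int_0^1\sum_{i=1}^d(G_if_i^t-\lambda f_i^t)\,dt.\tag{6.3}$$

The centered functions $f_i^t$ are the first-order terms in Hoeffding's (1948) orthogonal decomposition of $g$ under $\mu^t$. Hence, their variances under $\mu^t$ add up to at most $\mathrm{Var}_{\mu^t}(g)\le1/4$. Since $\mu_i^t\ge(1-t)\lambda$, it follows that
$$\sum_{i=1}^d\mathrm{Var}_\lambda(f_i^t)\le\frac1{4(1-t)}.$$
By Lemma 6.2 and the Cauchy–Schwarz inequality, the integrand in (6.3) has modulus at most
$$\frac1{2\sqrt{1-t}}\Bigl(\frac1n\sum_iT_i^2\Bigr)^{1/2}+\frac{5kd\,2^{-K/2}}{\sqrt n}+\sum_iR_i.$$
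Integration over $t$ completes the proof. □

PROOF OF THEOREM 3.1. We may assume that $y:=n/k\ge d^{3/2}$, since otherwise the bound exceeds one.

If $|I|\ge1/n$, then $\xi_{iI}$ is a sum of $n$ independent centered variables, each with modulus at most one and variance $1/n$. From $e^x\le1+x+(e-2)x^2$ for $x\le1$, we get $\mathbb Ee^{\pm\xi_{iI}}\le e^{e-2}$. Since $x_+^2\le4e^{x-2}$, this implies
$$\mathbb E\bigl(|\xi_{iI}|-\Gamma(I)\bigr)_+^2\le3e^{-\Gamma(I)}.$$
For the intervals with $|I|\ge2^{-K}$, we use $\mathbb E\xi_{iI}^2=1$ instead. Thus,
$$\mathbb ET_i^2\le2^{K+1}+3\cdot2^K\sum_{l\ge1}(2/e)^l\le11k\sqrt d.$$

There are at most $2n$ intervals of length $2^{-m}$. For each of them, $nG_i(I)$ is binomial with mean less than one, so $\mathbb Ee^{nG_i(I)}\le e^{e-1}$. With $x_+\le e^{x-1}$, we obtain $\mathbb ER_i\le(\log y+5)/y$. Consequently,
$$\sum_i\mathbb ER_i\le\frac{d^{3/4}}{\sqrt y}\,y^{-1/3}(\log y+5)\le\frac{5d^{3/4}}{\sqrt y}.$$
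Since $2^K>k\sqrt d/2$, the bound in Proposition 3.1 has mean at most
$$(\sqrt{11}+5\sqrt2+5)\,d^{3/4}/\sqrt y\le16\,d^{3/4}/\sqrt y.\qquad\square$$

6.3. *Proofs for Section 4.* The upper bounds follow from (2.1) and Theorems 2.1 and 3.1. For the lower bounds, we use a variant of Assouad's hypercube argument.

Let $P_o$ be a product measure. For $1\le i\le D\le d$ and $1\le l\le L$, let $u_{il}$ be a function of $x_i$. With $M:=DL$, assume that
$$P_ou_{il}=0,\qquad P_ou_{il}^2=1,\qquad|u_{il}|\le2\sqrt M,\qquad u_{il}u_{il'}=0\quad(l\ne l').\tag{6.4}$$
For $s\in\{-1,1\}^{D\times L}$, write $u_s:=\sum_{i,l}s_{il}u_{il}$.

LEMMA 6.3. *Let $\mathcal H=\{h_s\}$ be a family of $[0,1]$-valued functions such that $P_oh_s=1/2$ for all $s$ and*
$$2^{-M}\sum_sP_o(h_su_s)\ge c\sqrt M\qquad\text{for some }c\in(0,1].$$
*Put $a:=\min(c^2\sqrt{M/n}/2,\,c/8)$ and $\eta:=a/\sqrt M$. Let $P_s$ have density $\prod_{i\le D}(1+\eta\sum_ls_{il}u_{il})$ with respect to $P_o$. Draw $s$ uniformly at random, and then draw the sample from $P_s$. For any data-dependent, possibly randomized choice $\hat h\in\mathcal H$, the regret $\ell:=\max_{h\in\mathcal H}P_sh-P_s\hat h$ satisfies*
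$$\mathbb E\ell\ge ca/4\quad\text{and}\quad\mathbb P(\ell\ge ca/8)\ge c/16.$$

PROOF. Each factor of the density has mean one and is at least $3/4$, so $P_s$ is a product probability measure. Write its density as $1+\eta u_s+q_s$. By orthogonality,
$$P_oq_s^2=(1+\eta^2L)^D-1-\eta^2M\le e^{a^2}-1-a^2\le a^4.$$
Let $\beta(h):=(P_o(hu_{il}))_{i,l}$. For $h\in\mathcal H$, Bessel's inequality gives $|\beta(h)|\le1/2$ in Euclidean norm, and
$$|P_sh-1/2-\eta\langle s,\beta(h)\rangle|\le a^2.\tag{6.5}$$

If $s$ and $s'$ differ in one entry, then $\chi^2(P_s,P_{s'})\le16\eta^2/3$. Hence, the laws of the two samples have total variation distance at most $2\eta\sqrt n\le c^2$. Let $\bar s$ be the conditional mean of $s$ given the data. Then $\mathbb E|\bar s_{il}|$ equals the total variation distance between the laws of the data given $s_{il}=1$ and given $s_{il}=-1$. By convexity, $\mathbb E\bar s_{il}^2\le\mathbb E|\bar s_{il}|\le c^2$. It follows that
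$$\mathbb E\langle s,\beta(\hat h)\rangle=\mathbb E\langle\bar s,\beta(\hat h)\rangle\le c\sqrt M/2.$$
Comparing $\hat h$ with $h_s$ by means of (6.5), we obtain
$$\mathbb E\ell\ge ca/2-2a^2\ge ca/4.$$
Also, (6.5) gives $\ell\le a+2a^2\le2a$. Thus, $ca/4\le ca/8+2a\,\mathbb P(\ell\ge ca/8)$, which is the second assertion. □

Suppose that all $P_sh$, $h\in\mathcal H$, can be estimated with error at most $\Delta$. Maximizing the estimates then gives regret at most $2\Delta$. Hence, Lemma 6.3 also bounds the risk of estimation from below. In the following proofs, $[z]_0^1:=\min(1,\max(0,z))$.

PROOF OF THEOREM 4.1(a). Take $D:=d$ and $L:=\lfloor\log_4(4d)\rfloor$, so $M\asymp d\log(2d)$ and $2^L\le2\sqrt d$. Let each marginal of $P_o$ put mass $4^{-l}$ on each of the points $2l-1$ and $2l$, for $1\le l\le L$, and the remaining mass on $0$. The functions
$$u_{il}(x):=2^{l-1/2}\bigl(1\{x_i=2l\}-1\{x_i=2l-1\}\bigr)$$
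satisfy (6.4). Given $s$, define
$$g_i(x):=\sum_{l:\,s_{il}=1}2^l1\{x_i\ge2l\},\qquad g:=\Bigl[\frac12+\frac{\sum_i(g_i-P_og_i)}{18\sqrt M}\Bigr]_0^1,$$
and let $h_s:=(1+g-P_og)/2$. This function is nondecreasing, takes values in $[0,1]$ and has $P_o$-mean $1/2$.

Note that $0\le g_i\le4\sqrt M$. Moreover, $g_i=0$ for $x_i\le1$ and $g_i\le2^{l+1}$ for $x_i\in\{2l,2l+1\}$, whence $P_og_i^2\le5L$. By Chebyshev's inequality,
$$\Bigl|\sum_{j\ne i}(g_j-P_og_j)\Bigr|\le5\sqrt M$$
with probability at least $4/5$. On this event, the truncation in $g$ is inactive for every value of $x_i$.

If $s_{il}=-1$, then $g$ does not change when $x_i$ moves from $2l-1$ to $2l$, so $P_o(gu_{il})=0$. If $s_{il}=1$, then $g_i$ increases by $2^l$, and
$$P_o(gu_{il})\ge2^{-l-1/2}\cdot\frac45\cdot\frac{2^l}{18\sqrt M}\ge\frac1{32\sqrt M}.$$
On average, half of the entries of $s$ equal one. Thus, Lemma 6.3 applies with $c=1/128$.

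Finally, $Ph_s=\int_0^1P(h_s>t)\,dt$, and the finitely many sets involved belong to $\mathcal U$. An estimator with uniform error $\Delta$ on $\mathcal U$ therefore yields a choice with regret at most $2\Delta$. Hence, $r_n(\mathcal U)\ge ca/8$. □

PROOF OF THEOREM 4.1(b). First, let $d\ge2$. Take $D:=d-1$ and $L:=\lfloor k\sqrt D\rfloor$, so $M\asymp kd^{3/2}$. Let $P_o$ be uniform on $[0,1)^d$. Define $u_{il}$ to be $\sqrt L$ when $x_i$ lies in the left half of $[(l-1)/L,l/L)$, $-\sqrt L$ when it lies in the right half, and zero otherwise. Then (6.4) holds, and $w_s:=u_s/\sqrt L$ is a sum of $D$ independent random signs under $P_o$. Put
$$h_s:=\Bigl[\frac12+\frac{w_s}{4\sqrt D}\Bigr]_0^1.$$
By symmetry, $P_oh_s=1/2$. Since $w_s(h_s-1/2)\ge0$ and $P_ow_s^4\le3D^2$,
$$P_o(h_su_s)\ge\frac{\sqrt L}{4\sqrt D}\,P_o\bigl(w_s^21\{|w_s|\le2\sqrt D\}\bigr)\ge\frac{\sqrt L}{4\sqrt D}\Bigl(D-\frac{3D}4\Bigr)=\frac{\sqrt M}{16}.$$
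Thus, Lemma 6.3 applies with $c=1/16$.

The level sets of $h_s$ may cross a line about $L$ times, so they need not belong to $\mathcal A_k$. We represent $h_s$ by other sets, using a phase that increases faster than $h_s$ can oscillate. Let
$$\theta(x):=x_d+\frac k{4L}\sum_{i=1}^D\lfloor2Lx_i\rfloor$$
and
$$A_s:=\{x\in[0,1)^d:\theta(x)<z\le\theta(x)+h_s(x)/2\text{ for some }z\in\mathbb Z\}.$$
Under every $P_{s'}$, the coordinate $x_d$ is uniform and independent of the others, and $h_s$ does not depend on it. Therefore,
$$P_{s'}(A_s)=P_{s'}h_s/2.\tag{6.6}$$

Split $A_s$ into its parts $A_s^0$ and $A_s^1$ in the half-cubes $\{x_d<1/2\}$ and $\{x_d\ge1/2\}$. We claim that both belong to $\mathcal A_k$. Consider the segment in which an axis-parallel line meets one of the half-cubes.

In a direction $i\le D$, the functions $\theta$ and $h_s$ are constant on each of $2L$ consecutive intervals. From one interval to the next, $\theta$ increases by $k/(4L)\ge1/(4\sqrt D)$, whereas $h_s/2$ changes by at most $1/(4\sqrt D)$. In direction $d$, the function $\theta$ increases and $h_s$ is constant. In either case, both $\theta$ and $\theta+h_s/2$ are nondecreasing along the segment, and $\theta$ varies by at most $k/2$.

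Consequently, each integer $z$ contributes one interval, possibly empty. If $\theta_o$ is the minimum of $\theta$ on the segment, only integers in $(\theta_o,\theta_o+k/2+1/2]$ can contribute. There are at most $k$ of these, which proves the claim.

By (6.6), an estimator with uniform error $\Delta$ on $\mathcal A_k$ estimates all $P_{s'}h_s$ with error at most $4\Delta$. Hence, $r_n(\mathcal A_k)\ge ca/32$.

For $d=1$, take $D:=1$, $L:=k$ and the same functions $u_{1l}$. Then $h_s:=1\{u_s>0\}$ is the indicator of a union of at most $k$ intervals, and Lemma 6.3 applies directly with $c=1/2$. □

6.4. *Proof of Theorem 5.1.* Let $Q^\pm$ be as in Proposition 2.1, and put $r:=4\sqrt{W/n}$. The first step is the enclosure argument of Guo et al. (2021). Optimality of $h_{Q^-}$ and $h_{\hat P}$, together with two applications of strong monotonicity, gives
$$Ph_P-r\le Q^-h_P\le Q^-h_{Q^-}\le\hat Ph_{Q^-}\le\hat Ph_{\hat P}\le Q^+h_{\hat P}\le Ph_{\hat P}+r.$$
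The regret is thus at most $8\sqrt{W/n}$. Part (a) follows from Theorem 2.1, because $8\sqrt{80}<72$. This also proves the upper bound in part (b).

For the lower bound, note that any finite class of nondecreasing functions defines a strongly monotone problem. Take the class constructed in the proof of Theorem 4.1(a), for which $c=1/128$ and $M\asymp d\log(2d)$. If $\epsilon<c^2/64$ and $n<c^6M/(256\epsilon^2)$, then $ca/8>\epsilon$. By Lemma 6.3, every procedure then has regret greater than $\epsilon$ with probability at least $c/16$ under some $P_s$. Hence, $N(d,\epsilon,\delta)\ge c^6M/(256\epsilon^2)$ whenever $\delta<c/16$.

Next, let $\mathcal H$ consist of the constant $1/2$ and the function $1\{x_1\ge1\}$. Let $P_1$ be Bernoulli with parameter $1/2\pm2\epsilon$, and keep the other marginals fixed. A choice with regret at most $\epsilon$ identifies the sign. For $\epsilon\le1/8$, the two distributions have divergence at most $C\epsilon^2$, with $C$ universal. The testing bound at the beginning of this section gives $2\delta\ge\exp(-Cn\epsilon^2)/2$, that is,
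$$N(d,\epsilon,\delta)\ge\frac{\log(1/(4\delta))}{C\epsilon^2}.$$
The larger of the two lower bounds has the asserted order. □

## REFERENCES

BARTL, D. and MENDELSON, S. (2023). On a variance dependent Dvoretzky–Kiefer–Wolfowitz inequality. Preprint.

BIRGÉ, L. and MASSART, P. (2000). An adaptive compression algorithm in Besov spaces. *Constr. Approx.* **16** 1–36.

CAI, Y. and DASKALAKIS, C. (2017). Learning multi-item auctions with (or without) samples. In *Proc. 58th IEEE Symposium on Foundations of Computer Science*.

DEVANUR, N. R., HUANG, Z. and PSOMAS, C.-A. (2016). The sample complexity of auctions with side information. In *Proc. 48th ACM Symposium on Theory of Computing*. Corrected version: arXiv:1511.02296.

DUDLEY, R. M. (1982). Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. *Z. Wahrsch. Verw. Gebiete* **61** 355–368.

DÜMBGEN, L. and SPOKOINY, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29** 124–152.

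DÜMBGEN, L. and WALTHER, G. (2008). Multiscale inference about a density. *Ann. Statist.* **36** 1758–1785.

DÜMBGEN, L. and WELLNER, J. A. (2023). A new approach to tests and confidence bands for distribution functions. *Ann. Statist.* **51** 260–289.

DVORETZKY, A., KIEFER, J. and WOLFOWITZ, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. *Ann. Math. Statist.* **27** 642–669.

GUO, C., HUANG, Z., TANG, Z. G. and ZHANG, X. (2021). Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. In *Proc. 34th Conference on Learning Theory*.

GUO, C., HUANG, Z. and ZHANG, X. (2019). Settling the sample complexity of single-parameter revenue maximization. In *Proc. 51st ACM Symposium on Theory of Computing*. arXiv:1904.04962.

HOEFFDING, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

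HOLZMAN, R., MORAN, S. and SHLIMOVICH, A. (2026). Uniform laws of large numbers in product spaces. Preprint.

JIN, B., KESSELHEIM, T., MA, W. and SINGLA, S. (2024). Sample complexity of posted pricing for a single item. In *Advances in Neural Information Processing Systems* **37**.

TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.
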